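\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ST}{\mathsf T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\begin{document}
\title{Random Matrix Theory with Exactly Prescribed Short Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We condition Dyson's circular unitary ensemble of $N\times N$ matrices on the exact
values of the first $M$ traces, the data which short periodic orbits supply for
Bogomolny's transfer operator. For $M$ up to a constant times $N/\log^2N$, and for any
data whose smoothed level density stays between two multiples of $N$, we find every
correlation function, pointwise, with error $e^{-cN/M}$. The result differs by an
explicit Gaussian deconvolution from that of Prange's ensemble, which prescribes only
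mean traces. The difference removes the conflict between his theory and the
Andreev--Altshuler formula, and can produce a peak of order $M^2$ in the form factor at
the Heisenberg time.
\end{abstract}
\maketitle

The spectrum of a chaotic system carries two kinds of information. The short periodic
orbits, which the quasiclassical approximation handles well \cite{Gutz}, fix its slow
modulations. The long orbits are too numerous to list, and their net effect is believed
to be that of {\em random matrix theory} [RMT] \cite{Mehta}. One would like an ensemble
which takes the first as given and is random only about the second.

Bogomolny's transfer operator \cite{Bog} offers a natural setting. It is effectively an
$N\times N$ unitary matrix $T$. The trace $\sigma_r=\Tr T^r$ is a sum over orbits with
$r$ returns to a surface of section, and $r=N$ is the Heisenberg time. Prange
\cite{Prange} drew $T$ from the ensemble of maximum entropy with given {\em mean} values
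of the low traces, and found its two-level correlator for fixed data as $N\to\infty$. The
result did not match other theories. Its short-orbit spikes sit on top of the RMT ramp
instead of replacing it \cite{Berry}, and it lacks the oscillations near the Heisenberg
time predicted by Andreev and Altshuler \cite{AA}. He left the cause open.

The expected correlator has been reached by several heuristic routes
\cite{BK,BK2,Heusler}. One of them again uses an ensemble whose mean density is set by
the short orbits \cite{BK2}. On the rigorous side, the low traces in the circular unitary
ensemble [CUE] are nearly independent Gaussians \cite{DS}, and Johansson and Lambert
proved this by Fourier inversion, with a very small error, for $M$ traces almost up to
$M=\sqrt N$ \cite{JL}. Closest to our purpose, Sawin reweighted the CUE by a function of
its first $N^\beta$ traces, $\frac14<\beta<\frac12$, and computed moments of the
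characteristic polynomial averaged over those traces \cite{Sawin}. Coulomb gases with a
conditioned linear statistic have been studied at the level of the equilibrium density
\cite{CFS}. We know of no earlier formula for the correlations at {\em given} values of
the traces.

{\bf We prescribe the traces themselves}, so that they do not fluctuate, and solve the
resulting ensemble. It is not determinantal, but it offers several gains.

\begin{itemize}
\item The constraints may reach to within a factor of order $\log^2N$ of the Heisenberg
time. [At $M=N/2$ there would be as many real constraints as eigenphases.]
\item The result holds for {\em each} admissible set of data, however improbable in the
CUE. Any energy average can be taken afterwards.
\item All correlation functions are obtained, at all separations, with an exponentially
small error. The terms which control the Heisenberg time are thus resolved.
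\end{itemize}

There are also limits to what is shown.

\begin{itemize}
\item We treat only the unitary symmetry class, and we leave $\det T$ free.
\item The theorem concerns an ensemble. That a given chaotic system follows it, and that
eigenphases translate linearly into energies, remain assumptions, as in \cite{Prange}.
\end{itemize}

Given complex numbers $\sigma_1,\dots,\sigma_M$, let
\begin{equation}
S(\theta)=\sum_{r=1}^M\frac{\bar\sigma_r}{r}e^{ir\theta},\qquad
w=e^{2\re S},\qquad \psi=\im S,\qquad \bar d=\frac{N+2\psi'}{2\pi}.
\end{equation}
Prange's ensemble is the CUE with a weight $w$ for each eigenphase, and $\bar d$ is the
smoothed density. His kernel is
\begin{equation}
\cK_\psi(\theta_1,\theta_2)=
\frac{\sin[N\theta/2+\psi(\theta_1)-\psi(\theta_2)]}{2\pi\sin(\theta/2)},
\qquad\theta=\theta_1-\theta_2 .
\end{equation}
Our $n$-level function $R_n$ is that of the CUE conditioned on
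$|\Tr T^r-\sigma_r|<\varepsilon$ for all $r\le M$, in the limit $\varepsilon\to0$. Let
$\xi(\theta)=\im\sum_{r\le M}V_re^{ir\theta}$, where the $V_r$ are independent centered
complex Gaussians with $\mathbb E|V_r|^2=1/r$.

{\bf Theorem.} {\em Fix $n\ge1$ and $0<\kappa\le1$. There are $C_0,c>0$ with the following
property. Suppose that $N\ge2$, that $1\le M\le N/(C_0\log^2N)$, and that the data are
admissible, meaning $\kappa N\le2\pi\bar d(\theta)\le N/\kappa$ for all $\theta$. Then the
limit $R_n$ exists, and for all $\theta_1,\dots,\theta_n$}
\begin{equation}
\Big|R_n(\theta_1,\dots,\theta_n)
-\mathbb E\det\big[\cK_{\psi+i\xi}(\theta_a,\theta_b)\big]_{a,b=1}^n\Big|\le e^{-cN/M}.
\label{main}
\end{equation}

The {\em imaginary} noise $i\xi$ undoes the fluctuation which the traces retain in
Prange's ensemble. We prove Eq.~(\ref{main}) first and then evaluate it for $n=2$.

Put $u=N/M$. Below, $c$ and $C$ are positive constants depending on $n$ and $\kappa$. A
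small constant $\delta$ is fixed first and $C_0$ last. We write $\epsilon$ for any quantity
which is $O(e^{-cu})$; it absorbs powers of $N$. Let $z=e^{i\theta}$ and
$D=-i\,d/d\theta$ act on $L^2(d\theta/2\pi)$, let $P_{\ge0}$, $P_{<0}$, etc.\ be spectral
projections of $D$, and let $\mathcal P$ be the polynomials in $z$ of degree below $N$.
For real $g$ with Fourier coefficients $g_r$, put $g_+=\sum_{r\ge1}g_rz^r$ and
$\|g\|_*^2=\sum_{r\ge1}r|g_r|^2$.

{\em Fourier inversion.} Let $V$ range over real trigonometric polynomials of degree at
most $M$ and mean zero, with $\xi=\im V_+$. Let $\chi_n(V)$ be the $n$-level function of
Prange's ensemble with a factor $e^{i\Tr V(T)}$ inserted. Thus $\chi_0$ is the
characteristic function of the traces. When these equal $\sigma$, we have
$\Tr V(T)=(V,\sigma)\equiv2\re\sum V_r\sigma_r$. Put $Z=\int e^{-\|V\|_*^2}dV$ and
$\Omega=\{\|V_+\|_\infty\le\delta u\}$. We shall show, for $n\ge0$, that
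\begin{align}
\chi_n(V)&=e^{i(V,\sigma)-\|V\|_*^2}
\big(\det[\cK_{\psi+i\xi}(\theta_a,\theta_b)]+\epsilon\big)\qquad(V\in\Omega),\label{I}\\
\int_{\Omega^c}|\chi_n(V)|\,dV&=\epsilon Z.\label{II}
\end{align}
Then $\chi_n$ is the Fourier transform of a continuous density in the traces. The product
of the weights $w$ is a continuous positive function of the traces, so it cancels as
$\varepsilon\to0$. Therefore
\begin{equation}
R_n=\int\chi_n\,e^{-i(V,\sigma)}dV\Big/\int\chi_0\,e^{-i(V,\sigma)}dV,
\end{equation}
the denominator being $Z(1+\epsilon)$. The law $e^{-\|V\|_*^2}dV/Z$ is that of the
theorem. By Bernstein's inequality, $\|V_+\|_\infty$ is at most twice its maximum over
$CM$ equally spaced points, so
\begin{equation}
\Pr(\|V_+\|_\infty>x)\le CM\exp\big[-x^2/(4+4\log M)\big].\label{tail}
\end{equation}
The same inequality gives $|\cK_{\psi+i\xi}|\le CNe^{3\|V_+\|_\infty}$. The Gaussian
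integral may therefore be extended beyond $\Omega$ at a cost $\epsilon Z$, and
Eq.~(\ref{main}) follows.

One estimate will be used repeatedly. Let $\phi$ be real, with $e^{i\phi}$ periodic. Let
$\phi'$ be a trigonometric polynomial of degree at most $M'$, with
$\kappa N/2\le\phi'\le5N/\kappa$. Taylor's series and Bernstein's inequality give
$\im\phi(\theta+iy)\ge\kappa Ny/4$ for $y=\kappa/4M'$. Shifting the contour,
\begin{equation}
\big|(e^{i\phi})_{-j}\big|\le\exp\big[-\kappa^2(N+j)/16M'\big],\qquad j\ge0.\label{H}
\end{equation}
For $M'=M$ and $V\in\Omega$, an extra factor $e^{\pm2\xi}$ in the symbol costs at most
$e^{6\delta u}$.

{\em The central region.} We prove Eq.~(\ref{I}), a form of Szeg\H o's asymptotics
[compare \cite{BO}]. In this step the rate in $\epsilon$ does not depend on $\delta$, so
factors $e^{C\delta u}$ are absorbed as well. Put $f=2\re S+iV$ and $\Psi=\psi+i\xi$. Then
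$f/2+i\Psi$ has only positive frequencies, and $f/2-i\Psi$ only negative ones. Hence the
idempotents
\begin{equation}
Q_-=e^{-i\Psi}P_{<0}\,e^{i\Psi},\qquad Q_+=e^{i\Psi}P_{\ge N}\,e^{-i\Psi}
\end{equation}
have null spaces meeting in $\cH=e^{f/2}\mathcal P$, and ranges adding up to
$\cH'=e^{-f/2}\mathcal P^\perp$. Their norms are at most $e^{2\delta u}$. By
Eq.~(\ref{H}) with $\phi=N\theta+2\psi$, the integral kernels of $Q_\pm Q_\mp$ are
uniformly $\epsilon$. The operator $K_0=1-Q_--Q_+$ has kernel
$2\pi e^{i(N-1)\theta/2}\cK_\Psi(\theta_1,\theta_2)$.

Now $K_0$ is the identity on $\cH$. If $y=y_-+y_+\in\cH'$ with $Q_\pm y_\pm=y_\pm$, then
$Q_\pm y=y_\pm+Q_\pm Q_\mp y_\mp$. Thus $\|y_\pm\|\le4e^{2\delta u}\|y\|$, and
$K_0y=-Q_-Q_+y_+-Q_+Q_-y_-$ has norm $\epsilon\|y\|$. It follows that $\cH\cap\cH'=0$,
which says that the $N\times N$ Toeplitz matrix of $e^f$ is invertible. Let $K$ project on
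$\cH$ along $\cH'$. From $K-K_0=-K_0(1-K)$ we get $\|K-K_0\|=\epsilon$. Since
$K=K_0KK_0$,
\begin{equation}
K-K_0=K_0(K-K_0)K_0+(K_0+1)(Q_-Q_++Q_+Q_-),
\end{equation}
so the kernel of $K-K_0$ is also uniformly $\epsilon$.

The usual determinantal formula \cite{Mehta}, valid for any complex weight with
invertible Toeplitz matrix, is $\chi_n=\chi_0\det[K(\theta_a,\theta_b)/2\pi]$. Its case
$n=1$ gives, for $0\le t\le1$,
\begin{equation}
\frac d{dt}\log\chi_0(tV)=i\int V\,(N+2\psi'+2it\xi')\frac{d\theta}{2\pi}+\epsilon
=i(V,\sigma)-2t\|V\|_*^2+\epsilon .
\end{equation}
This proves Eq.~(\ref{I}).

{\em Reduction to singular values.} The difficulty lies in Eq.~(\ref{II}). The Gaussian
integrand is typically as small as $e^{-M}$, whereas one steep spot in $V$ gains only
about $e^{-u^2}$. We must keep the Gaussian factor accurately wherever $V$ is gentle.

From now on $Q_\pm$, $K_0$, $\cH$ and $\Pi\equiv K$ are taken at $V=0$, so that $Q_\pm$
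and $\Pi$ are orthogonal projections. For a unimodular function $U$, let
$s_1\le\dots\le s_N\le1$ be the singular values of $A=\Pi U\Pi$ on $\cH$. Put
\begin{equation}
\tau=N^{-6},\qquad\Delta(U)=\prod_j\max(s_j,\tau).
\end{equation}
Fixing $n$ levels in Prange's ensemble leaves the determinantal ensemble built on the
functions in $\cH$ which vanish at those levels. Its characteristic function is the
determinant of the compression of $A$ to that subspace, with $U=e^{iV}$. By interlacing,
\begin{equation}
|\chi_n(V)|\le N^C\prod_{j>n}s_j\le N^{C}\tau^{-n}\Delta(e^{iV})
\prod_{j>n}\min(1,s_j/\tau).\label{split}
\end{equation}

{\em Gentle symbols.} Let $U$ be a constant phase times $z^ke^{iW}$. Here $k$ is an
integer, $W$ is real with mean zero and degree at most $M'$, $M\le M'\le CM\log N$, and
$|k+W'|\le\kappa N/2$. We claim that
\begin{equation}
\Delta(U)\le C\sum_{d=0}^{2N}N^{-d}\big\langle e^{-\|W-Y\|_*^2}\big\rangle_d .
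\label{mix}
\end{equation}
Here $\langle\cdot\rangle_d$ is an average, independent of $U$, over real trigonometric
polynomials $Y$ of degree at most $M'$ with $\sum|Y_r|\le Cd\log N$.

First we separate the two edges of the band. Let $H=(1-\Pi)U\Pi$,
$H_\pm=Q_\pm U(1-Q_\pm)$ and $b=1-\tau^2$. Since $\max(s,\tau)^2\le\tau^2+bs^2$, we have
$\Delta^2\le\det(1-bH^*H)$. For $C_0$ large, $\Pi-K_0$ and, by Eq.~(\ref{H}), the
operators $Q_\pm U^jQ_\mp$ with $j=0,\pm1$ have Hilbert--Schmidt norm below $N^{-100}$.
Hence $H-H_+-H_-$ and $H_+H_-^*$ are $O(N^{-100})$ in that norm, while $H$ and $H_\pm$ are
$O(\sqrt N)$. Also $H_+^*H_-=H_+^*Q_+Q_-H_-$. Thus $1-bH^*H$ differs from
$(1-bH_+^*H_+)(1-bH_-^*H_-)$ by $O(N^{-90})$ in trace norm. This product has inverse
bounded by $\tau^{-4}$, so the two determinants agree within a factor $2$.

The $H_\pm$ are unitarily equivalent to $P_{\ge0}UP_{<0}$ and $P_{<0}UP_{\ge0}$. Write
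$\ST=P_{\ge0}UP_{\ge0}$ and $\Phi_t[\mathsf S]=\det(t+(1-t)\mathsf S)$. We have found
\begin{equation}
\Delta^2\le2\,\Phi_{\tau^2}[\ST^*\ST]\,\Phi_{\tau^2}[\ST\ST^*].
\end{equation}
Let $\ST_0$ be the Toeplitz operator of $e^{iW}$. It has the inverse
$e^{-iW_+}P_{\ge0}a^{-1}$, where $a=e^{i\overline{W_+}}$. Conjugating $U$ changes neither
$\Delta$ nor $\Phi_\tau[\ST_0^*\ST_0]$, so suppose $k\le0$. Up to a phase,
$\ST=z^kP_{\ge|k|}\ST_0$. This is onto, with a null space of dimension $|k|$, and
$\ST^*\ST\le\ST_0^*\ST_0$. Taking a product over its nonzero singular values $s$,
\begin{equation}
\Delta/\sqrt2\le\tau^{|k|}\prod(\tau^2+bs^2)\le\Phi_\tau[\ST^*\ST]
\le\Phi_\tau[\ST_0^*\ST_0]=e^{-\|W\|_*^2}\det(1+\tau B^*B).
\end{equation}
The last step uses the Szeg\H o--Widom identity
$\det\ST_0^*\ST_0=e^{-\|W\|_*^2}$ \cite{Widom}, and
\begin{equation}
B=P_{<0}e^{iW}\ST_0^{-1}=-P_{<0}\,aP_{<0}a^{-1}P_{\ge0}.
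\end{equation}

We expand the last determinant in minors, as in the theory of the Schur measure
\cite{Ok}. The singular values $\beta_j$ of $P_{<0}e^{iW}P_{\ge0}$ satisfy
$\sum\beta_j^2\le\|W'\|\le N$, and those of $B$ are $\beta_j/(1-\beta_j^2)^{1/2}$. All but
the largest $2N$ therefore contribute at most $e^{2\tau N}\le2$, and
\begin{equation}
\det(1+\tau B^*B)\le2\sum_{d\le2N}\tau^d\|\wedge^dB\|_{\rm HS}^2 .
\end{equation}
With $\rho=1-N^{-2}$ we have $B=-P_{<0}B'\rho^DP_{\ge0}$, where $B'$ has the kernel
\begin{equation}
B'(z,v)=\frac{a(z)}{a(\rho v)}\,\frac{\rho\bar zv}{1-\rho\bar zv},\qquad|z|=|v|=1 .
\end{equation}
So $\|\wedge^dB\|^2_{\rm HS}\le\langle|\det B'(z_i,v_j)|^2\rangle_d$, the average being
over $2d$ independent uniform points. Put $p_r=\sum z_i^r$ and $p_r'=\sum v_i^r$. Cauchy's
determinant formula, with $\rho|z-z'|^2\le|1-\rho\bar zz'|^2$, gives
\begin{equation}
\Big|\det\frac1{1-\rho\bar z_iv_j}\Big|^2\le(1-\rho)^{-2d}
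\exp\Big[-\sum_{r\ge1}\frac{\rho^r}r|p_r-p_r'|^2\Big].\label{cauchy}
\end{equation}
Define $Y_r=i(\bar p_r-\rho^{-r}\bar p_r')/r$ for $1\le r\le M'$. Then
\begin{equation}
\prod_i\big|a(z_i)/a(\rho v_i)\big|^2=\exp\big[\|W\|_*^2+\|Y\|_*^2-\|W-Y\|_*^2\big].
\end{equation}
Now $\|Y\|_*^2$ exceeds the sum in Eq.~(\ref{cauchy}) by at most $Cd^2M'/N^2\le Cd$. The
$d$th term thus carries the factor $(C\tau N^4)^d\le N^{-d}$, which proves
Eq.~(\ref{mix}).

{\em Steep spots.} Divide the circle into $J=2M+1$ cells of length $\ell=2\pi/J$, with
centers $x_j$. Put $\nu=\lfloor\delta N\rfloor$ and $\Lambda=10\nu$. Using complex
$\zeta$, define
\begin{equation}
h_j=\Big\lfloor\max_{|\zeta-x_j|\le\ell}\log^+\frac{|V'(\zeta)|}{e^{2\pi}\Lambda}\Big\rfloor,
\qquad|h|=\sum_jh_j,\qquad\mathcal L=\int\log^+\frac{|V'|}\Lambda\,\frac{d\theta}{2\pi}.
\end{equation}
The function being maximized is subharmonic. Since $z^MV'$ is a polynomial and $V'$ is
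real, its mean along any line $\im\zeta=y$ with $|y|\le2\ell$ is at most $\mathcal L$.
Bounding each maximum by the mean over a disc of radius $\ell$, and summing, gives
$|h|\le CM\mathcal L$. We claim that, for $U=e^{iV}$ and $h\ne0$,
\begin{equation}
\prod_{j>n}\min(1,s_j/\tau)\le e^{-cu^2|h|}.\label{gain}
\end{equation}
The reason is that a steep $V$ carries states out of the band. Replacing $V$ by $-V$
replaces $A$ by $A^*$, so suppose that half of $\mathcal L$ comes from $V'>\Lambda$.

Let $D_+=e^{i\psi}De^{-i\psi}$ and $L=\lceil2N/\kappa\rceil$. A unit vector in $\cH$ has
no component with $D_+\ge N$. Its component with $D_+\le-L-j$ has norm at most
$CMe^{-c(N+j)/M}$, by Eq.~(\ref{H}) with $\phi=L\theta-2\psi$. Put
\begin{equation}
N_1=N+L,\qquad X=1+\frac{D_+-N}{N_1},\qquad m=\Big\lfloor\frac\nu{2M}\Big\rfloor,
\qquad\alpha=\frac\nu{N_1}.
\end{equation}
We have $0\le X\le1$ for $-L\le D_+\le N$. At $D_+=-L-j$ we have
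$|X|^i\le e^{\delta j/M}$ for $i\le m$. Hence $\|X^i\Pi\|\le2$ for $i\le m$. The
self-adjoint operator $X_V=U^{-1}XU=X+V'/N_1$ therefore satisfies
\begin{equation}
\|\Pi UX_V^mq\|=\|\Pi X^mUq\|\le2\|q\|.\label{amp}
\end{equation}

We choose $q$ near the top of the band. Apply the central-region result with $V=0$ and
$N'=N-5\nu$ in place of $N$, and project $e^{i\psi}z^{N'-1}$. This gives a function
$\varphi$, equal to $w^{1/2}$ times a polynomial of degree below $N'$, with
$\varphi=e^{i\psi}z^{N'-1}+\epsilon$ uniformly. Let $q=\varphi p$, where $p$ has
frequencies in $[\nu,4\nu)$. Each factor $X_V$ widens the frequency range of $w^{-1/2}q$
by at most $M$ on either side, so $X_V^mq\in\cH$. The vector $q_0=e^{i\psi}z^{N'-1}p$ lies
within $\epsilon\|q\|$ of $q$, and has $|X-1|\le(4\nu+1)/N_1$. Consequently
\begin{equation}
\|(X-1)q\|^2=\big((X-1)^2q_0,q\big)+\big(q-q_0,(X-1)^2q\big)\le(5\alpha)^2\|q\|^2 .
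\end{equation}
Let $F=1+V'/N_1$, so that $X_V=F+(X-1)$. Let $\mu_1\ge\mu_2\ge\dots$ be the singular
values of multiplication by $F$ on the space of the $p$'s. If $\mu_j\ge1$, then
$\|X_Vq\|\ge e^{-6\alpha}\mu_j\|q\|$ on a subspace of dimension $j$. There, by Jensen's
inequality, $\|X_V^mq\|\ge(e^{-6\alpha}\mu_j)^m\|q\|$. Equation (\ref{amp}) now gives
$s_j\le2(e^{-6\alpha}\mu_j)^{-m}$. Since $m\alpha\ge\log(2/\tau)$,
\begin{equation}
\log^+(\tau/s_j)\ge m\log^+(e^{-7\alpha}\mu_j).\label{smu}
\end{equation}

The $\mu_j^2$ are the eigenvalues of the Toeplitz matrix of $F^2$ of size $3\nu$. Because
$2mM\le\nu$, the middle $\nu\times\nu$ block of its $m$th power is the Toeplitz matrix of
$F^{2m}$. A positive Toeplitz determinant of size $\nu$ is at least the $\nu$th power of
the geometric mean of its symbol [Jensen's inequality in the CUE]. Thus
\begin{equation}
\sum_j\log\big[1+(e^{-8\alpha}\mu_j)^{2m}\big]
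\ge\nu\int\log\big[1+(e^{-8\alpha}F)^{2m}\big]\frac{d\theta}{2\pi}.
\end{equation}
On the left use $\log(1+e^{2mx})\le2m\max(x+\alpha,0)+e^{-2m\alpha}$. On the right use
$\log(1+10\alpha x)-8\alpha\ge\alpha\log x$, true for $x\ge1$ and small $\alpha$, with
$x=V'/\Lambda$. The result is
\begin{equation}
\sum_j\log^+(e^{-7\alpha}\mu_j)\ge\tfrac12\alpha\nu\mathcal L-\epsilon\ge cu|h| .
\end{equation}
Dropping the first $n$ terms costs only $C|h|$, since
$\|V'\|_\infty\le Ce^{|h|}\Lambda$. With Eq.~(\ref{smu}) this proves Eq.~(\ref{gain}).

{\em Cutting out the steep spots.} Fix $h\ne0$. Let $\cB$ consist of the cells with
$h_j\ge1$ and their neighbors, and put $l=\lceil30\log N\rceil$. By convolving an
indicator with boxes, choose a cutoff $0\le\eta\le1$ which is $0$ on the cells with
$h_j\ge1$, is $1$ outside $\cB$, and obeys $|\eta^{(i)}|\le(ClM)^i$ for $i\le l$. In each
component of $\cB$, add to $\eta V'$ a multiple of a bump built in the same way, one cell
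wide. Choose its integral, at most $\pi$ in modulus, so that the sum $g$ has the same
integral as $V'$ over that component, modulo $2\pi$.

Cauchy's estimates on the cells with $h_j=0$ give $|g|\le\kappa N/4$ and
$|g^{(l)}|\le N(ClM)^l$. Truncating the Fourier series of $g$ at
$M'=\lceil eClM\rceil$ therefore changes it by less than $N^{-20}$. Call the truncation
$k+W'$; its mean $k$ is an integer. We obtain a gentle symbol $U^\flat$, a phase times
$z^ke^{iW}$, such that
\begin{equation}
U^\flat=e^{iV}+O(N^{-20}),\qquad k+W'=V'+O(N^{-20})\qquad\text{outside }\cB.\label{agree}
\end{equation}

A unit vector $q\in\cH$ is within $\epsilon$ of $e^{i\psi}p$, where $p$ is the part of
$e^{-i\psi}q$ with frequencies in $[-L,N)$. Require $p$ to vanish to order
$\lceil Cu\rceil$ at the center of each cell of $\cB$. Taylor's formula then gives
$|p|\le N^{-20}$ on $\cB$. So $\|(e^{iV}-U^\flat)q\|\le\tau\|q\|/N$ on a subspace of
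codimension $r_0\le Cu|h|$. It follows that
$s_j(e^{iV})\le s_{j+r_0}(U^\flat)+\tau/N$ for $j\le N-r_0$, and
\begin{equation}
\Delta(e^{iV})\le e\,\tau^{-r_0}\Delta(U^\flat)\le e^{Cu|h|\log N}\Delta(U^\flat).
\label{loss}
\end{equation}

{\em The integral over $V$.} For real $g$, let $\|g\|_\cB$ be the supremum of
$|\int g'\zeta\,d\theta/4\pi|$ over real Lipschitz $\zeta$ which have mean zero, vanish on
$\cB$, and obey $\|\zeta\|_*\le1$. Its square is a quadratic form, and
$\|g\|_\cB\le\|g\|_*$. By Eq.~(\ref{agree}), and since $\|W-Y\|_*\le N^2$,
\begin{equation}
\|W-Y\|_*^2\ge\|V-Y\|_\cB^2-1 .
\end{equation}
Let $\eta_1$ vanish on $\cB$ and rise linearly to $1$ across the adjoining cells. Require
$\eta_1\xi$ to have mean zero, and $\xi$ to vanish to order $\lceil C\log N\rceil$ at the
centers of the cells in or adjoining $\cB$. On these cells Taylor's formula gives
$|\xi|+|\xi'|\le N^{-10}\|V\|_*$. Now $\|2\xi\|_*=\|V\|_*$ and
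$\int V'\xi\,d\theta/2\pi=-\|V\|_*^2$. Taking $\zeta$ proportional to $\eta_1\xi$, we see
that $\|V\|_\cB^2\ge(1-1/N)\|V\|_*^2$ on a subspace of codimension $r_1\le C|h|\log N$.

The remaining directions are controlled by
\begin{equation}
\mathcal Q(V)=\frac1{JN^2}\sum_je^{-2h_j}V'(x_j)^2,
\end{equation}
which is at most $1$ for all $V$ with the given $h$. We have
$J^{-1}\sum V'(x_j)^2=\|V'\|^2\ge\|V\|_*^2$. By the minimax principle, the $i$th smallest
eigenvalue of $\mathcal Q$ relative to $\|V\|_*^2$ is at least $N^{-2}e^{-2h_{(i)}}$,
where $h_{(i)}$ is the $i$th largest $h_j$. Use this for the lowest $r_1$ eigenvalues of
$\|V\|_\cB^2+\mathcal Q$, and $1-1/N$ for the others. The shift by $Y$ can only lower the
Gaussian integral, so
\begin{equation}
\int_{V:\,h(V)=h}e^{-\|V-Y\|_\cB^2}dV\le e\int e^{-\|V\|_\cB^2-\mathcal Q(V)}dV
\le CZN^{r_1}e^{|h|}.
\end{equation}
Combine this with Eqs.~(\ref{split}), (\ref{mix}), (\ref{gain}) and (\ref{loss}). The gain
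$cu^2|h|$ beats the loss $Cu|h|\log N$, so each $h\ne0$ contributes at most
$Ze^{-cu^2|h|}$ to Eq.~(\ref{II}). The sum over all of them is
$Z[(1-e^{-cu^2})^{-J}-1]=\epsilon Z$.

If $h=0$, then $e^{iV}$ is itself gentle, and Eq.~(\ref{mix}) applies with $W=V$ and
$M'=M$. For $d\le cu/\log N$ we have $\|Y_+\|_\infty\le\delta u/2$, so the integral over
$\Omega^c$ is $\epsilon Z$ by Eq.~(\ref{tail}). For larger $d$, the factors $N^{-d}$ sum to
$\epsilon$. This proves Eq.~(\ref{II}), and with it the theorem. \hfill$\square$

We now turn to the correlations themselves. The covariance of $\xi$ is
$\sum_{r\le M}\cos(r\theta)/2r$. Hence $R_1=\bar d+\epsilon$, and
\begin{align}
R_2&=\bar d(\theta_1)\bar d(\theta_2)-\frac1{2\pi^2}\sum_{r=1}^Mr\cos r\theta
-\frac{1-G(\theta)\cos[N\theta+2\psi(\theta_1)-2\psi(\theta_2)]}{8\pi^2\sin^2(\theta/2)}
+\epsilon,\label{R2}\\
G(\theta)&=\exp\Big[2\sum_{r=1}^M\frac{1-\cos r\theta}r\Big].
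\end{align}
Prange's correlator, which Eq.~(\ref{I}) at $V=0$ establishes in the same range of $M$,
lacks the sum and has $G=1$. The sum is the familiar correction between ensembles
\cite{LPV}. The factor $G$ is not a small correction, since it is of order $M^2$ at
separations of order one. At the scale of the level spacing, however, $G=1+O(M^2/N^2)$,
and Dyson's local correlator survives.

An energy average corresponds to an average $\langle\cdot\rangle$ over
$\theta_1+\theta_2$ and over some distribution of admissible data. Put
\begin{equation}
\Gamma(\theta)=\big\langle e^{2i[\psi(\theta_1)-\psi(\theta_2)]}\big\rangle,\qquad
E(\theta)=\frac{G\Gamma-1}{4\sin^2(\theta/2)}.
\end{equation}
The function $E$ is entire, with real Fourier coefficients $E_j$. For integer $t\ge1$,
Eq.~(\ref{R2}) gives the form factor
$k(t)=N+\iint\langle R_2\rangle e^{-it\theta}d\theta_1d\theta_2$ as
\begin{equation}
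k(t)=\min(t,N)+\big(\langle|\sigma_t|^2\rangle-t\big)\mathbf 1_{t\le M}+E_{t-N}+\epsilon .
\label{ff}
\end{equation}
[A further term $E_{-t-N}$ is $\epsilon$, by the contour shift of Eq.~(\ref{H}).] The short
orbits now {\em replace} the ramp. For $t>M+1$ the second difference of $k$ is
$-(G\Gamma)_{t-N}$, up to $\epsilon$. The coefficients of $\Gamma$ are averages of
$|(e^{2i\psi})_j|^2$ and so are nonnegative. This is why Prange found no oscillations.
The coefficients of $G\Gamma$ can have either sign.

To compare with \cite{AA}, take independent complex Gaussian data with
$\langle|\sigma_r|^2\rangle=ra_r$ and $a_r$ bounded. Then $\psi'$ has variance $O(M^2)$.
Discarding data which are not admissible for $\kappa=\frac12$ changes the average of the
explicit terms in Eq.~(\ref{R2}) by $\epsilon$. We obtain
\begin{align}
\langle R_2\rangle&=\frac{N^2}{4\pi^2}-\frac1{4\pi^2}\frac{d^2\log\mathcal D}{d\theta^2}
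+\frac{\mathcal D\cos N\theta}{2\pi^2}+\epsilon,\label{AAf}\\
\mathcal D(\theta)&=\frac1{4\sin^2(\theta/2)}
\exp\Big[-2\sum_{r=1}^M(a_r-1)\frac{1-\cos r\theta}r\Big].
\end{align}
In the diagonal approximation $a_r=1+\sum_i\omega_i^r$, where the $\omega_i$ are the
Perron--Frobenius eigenvalues inside the unit circle. If there are finitely many, the
exponential tends to $\prod_i|1-\omega_i|^2/|1-\omega_ie^{i\theta}|^2$ as $M\to\infty$.
Equation (\ref{AAf}) is then the known formula of Andreev and Altshuler, here valid at all
separations. For distinct $\omega_i$, the coefficient $E_{t-N}$ tends to a combination of
the $\omega_i^{|t-N|}$, and complex eigenvalues give the predicted oscillations. For
$a_r=1$, the sum rule of \cite{HOA}, we recover the CUE. Prescribing only the means would
replace $a_r$ by $a_r+1$, and so count the short orbits twice.

The two ensembles can differ even at leading order. Take $\sigma_1=\dots=\sigma_M=0$, for
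which Prange's ensemble is the CUE and has $k(N)=N$. In ours $\Gamma=1$, and
\begin{equation}
\frac{G}{4\sin^2(\theta/2)}=\exp\Big[2\sum_{r\le M}\frac1r+2\sum_{r>M}\frac{\cos r\theta}r\Big].
\end{equation}
The last sum is $O(1/M|\theta|)$ for $|\theta|\le\pi$, and $G-1=O(M^2\theta^2)$ for
$|\theta|\le1/M$. Thus $E/M^2$ is bounded, and it tends to $e^{2\gamma}$ for $\theta\ne0$,
where $\gamma$ is Euler's constant. By Eq.~(\ref{ff}), as $M\to\infty$,
\begin{equation}
k(N)=N+\big(e^{2\gamma}+o(1)\big)M^2 .
\end{equation}
For $M\gg\sqrt N$ this Bragg peak dominates the plateau. Freezing the long waves of the
spectrum gives it crystalline order at the level spacing.

In summary, the CUE with exactly prescribed short orbits can be solved to exponential
accuracy, for each admissible set of data and nearly up to the Heisenberg time. Its
correlations are Prange's with the Gaussian fluctuation of the traces removed. That
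fluctuation accounts for the disagreement he found.

We have not located the largest $M$ for which Eq.~(\ref{main}) holds, and the power of the
logarithm may not be optimal. Systems with time reversal symmetry need a different
argument, since ours relies on the determinantal structure of the weighted ensemble.

\end{document}
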